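\documentclass[12pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Des}[1]{\mathscr{D}_{#1}}
\newcommand{\QS}{\mathrm{QSym}}
\newcommand{\im}{\operatorname{im}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}

\numberwithin{equation}{section}

\begin{document}
\title[Quasisymmetric functions and representation type]{Quasisymmetric Functions and the Representation Type of the Descent Algebras of Type $\A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Erdmann and Lim, of the representation type of the descent algebras of type $\A$ in positive characteristic. Elementary identities between quasisymmetric functions yield explicit surjections from these algebras onto small monomial algebras. The proof works over every field, and so it also covers Schocker's classification in characteristic zero.
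\end{abstract}

\maketitle

\section{Introduction}

Solomon \cite{Sol} attached to every finite Coxeter group a subalgebra of its group algebra, now called the descent algebra. We write $\Des{n}$ for the descent algebra of the symmetric group $\mathfrak{S}_n$ over a field $F$ of characteristic $p$, where $p=\infty$ stands for characteristic zero. It has dimension $2^{n-1}$, and its simple modules are one-dimensional \cite{AW,Sol}.

For $p=\infty$, the Cartan numbers of $\Des{n}$ were found by Blessenohl--Laue \cite{BL}, and the Ext quiver and representation type by Schocker \cite{Sch}. Saliola \cite{Sal} obtained the Ext quiver for all $p>n$. Erdmann--Lim \cite{EL} determined the representation type for $p<\infty$, and they have since treated the other Coxeter types apart from $\mathbb{E}_8$ \cite{EL2}. Our purpose is to give a simpler proof of the classification in type $\A$.

\begin{thm}[Erdmann--Lim for $p<\infty$, Schocker for $p=\infty$]\label{T:main}
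Over any field of characteristic $p$, the algebra $\Des{n}$ is of finite representation type in the cases
\begin{enumerate}
\item[(i)] $p=2$, $n\leq 3$,
\item[(ii)] $p=3$, $n\leq 4$,
\item[(iii)] $5\leq p\leq\infty$, $n\leq 5$,
\end{enumerate}
and it is wild in all remaining cases.
\end{thm}

The proof in \cite{EL} recovers the structure of $\Des{n}$ for small $n$ largely by reduction modulo $p$. It draws on the Cartan numbers and Ext quivers just mentioned, on the modular Cartan matrices \cite{APW}, on the nilpotency index of the radical \cite{AW} and on explicit modular idempotents. Wildness then comes from the classification of tame quivers, from Krause's theorem on stable equivalence \cite{Kr} and from Ringel's work on local algebras \cite{Rin}.

None of these results is needed here. We work in the dual space of $\Des{n}$, which Gessel \cite{Ges} identified with the quasisymmetric functions of degree $n$. There the vertices, arrows and loops of a quiver are represented by closed formulae. A single criterion, Theorem \ref{T:quotient}, turns these formulae into a surjection from $\Des{n}$ onto a monomial algebra. It supplies all the wild quotients, and in the cases of finite type the surjection is an isomorphism by dimension. The only theorems we quote without proof are the multiplication rule of $\Des{n}$ and Gabriel's theorem that Dynkin quivers have finite type.

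From \cite{EL} we keep the plan of reducing to two consecutive degrees by the homomorphism of Bergeron--Garsia--Reutenauer \cite{BGR}. The removal of a projective-injective module for $(p,n)=(3,4)$, the wild tree for $(3,5)$ and the quiver of type $\mathbb{E}_7$ for $(5,5)$ also come from that paper.

Section \ref{S:prelim} contains the background. The criterion is established in Section \ref{S:label}, and two identities needed to apply it in Section \ref{S:paths}. We deduce Theorem \ref{T:main} in Section \ref{S:proof}.

\section{Preliminaries}\label{S:prelim}

The field $F$ is arbitrary. Modules are finite-dimensional left modules.

\subsection{Monomial algebras}

Paths in a quiver $Q$ are composed from right to left, and $e_v$ is the path of length zero at the vertex $v$. A \emph{monomial algebra} is a finite-dimensional algebra $B=FQ/I$, where $I$ is generated by paths of length at least two. The paths outside $I$ form a basis, and we call them the \emph{paths of $B$}. We view $B$-modules as representations of $Q$ annihilated by $I$.

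For a set $N$ of vertices, let $B(Q,N)$ be the quotient of $FQ$ by all paths of length two whose middle vertex lies in $N$. Let $Q^N$ be the quiver obtained by adding a vertex $v'$ for each $v\in N$, and letting every arrow which ended at $v$ end at $v'$ instead. In our examples $Q^N$ has no oriented cycles. Then $B(Q,N)$ is a monomial algebra whose paths of positive length are those of $Q^N$.

A representation $V$ of $Q^N$ gives a $B(Q,N)$-module $\Gamma V$: place $V_v\oplus V_{v'}$ at each $v\in N$, and let the arrows starting at $v$ vanish on $V_{v'}$. Call $V$ \emph{reduced} if each $V_{v'}$ is the sum of the images of the arrows ending at $v'$. The next lemma is the well-known splitting of nodes of Mart\'inez-Villa \cite{MV}.

\begin{lem}\label{L:split}\
\begin{enumerate}
\item[(i)] Every indecomposable $B(Q,N)$-module is isomorphic to $\Gamma V$ for some indecomposable $V$.
\item[(ii)] On reduced representations, $\Gamma$ preserves indecomposability and non-isomorphism.
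\end{enumerate}
\end{lem}
\begin{proof}
A $B(Q,N)$-module $L$ gives a representation $\Sigma L$ of $Q^N$: for $v\in N$, place at $v'$ the sum of the images of the arrows ending at $v$, and at $v$ the quotient of $L_v$ by this sum. Both $\Gamma$ and $\Sigma$ are additive functors which preserve total dimension. A choice of vector space complements shows that $\Gamma\Sigma L\cong L$, and this gives (i). If $V$ is reduced then $\Sigma\Gamma V\cong V$, and this gives (ii).
\end{proof}

\subsection{Representation type}

An algebra $B$ has \emph{finite type} if it has finitely many indecomposable modules up to isomorphism. It is \emph{wild} if there is a $B$-$F\langle x,y\rangle$-bimodule, free of finite rank over $F\langle x,y\rangle$, such that tensoring with it preserves indecomposability and non-isomorphism. A wild algebra does not have finite type. Finite type passes to quotient algebras, and an algebra with a wild quotient is wild.

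\begin{thm}[Gabriel \cite{Gab}, see also \cite{BGP}]\label{T:Gab}
Over any field, the path algebra of a quiver has finite type if the underlying graph is a disjoint union of Dynkin diagrams of types $\A$, $\mathbb{D}$, $\mathbb{E}$.
\end{thm}

Together with Lemma \ref{L:split}(i), this gives the following.

\begin{cor}\label{C:finite}
If the underlying graph of $Q^N$ is a disjoint union of such Dynkin diagrams, then $B(Q,N)$ has finite type.
\end{cor}

We shall meet three wild quivers, namely those underlying the diagrams below. Their wildness is classical. The spaces and maps shown, which are defined in the next proof, verify it directly over every field.
\begin{equation}\label{Dg:W1}
\begin{tikzcd}
W & V \arrow[l,"\pi"'] \arrow[r,shift left,"1"] \arrow[r,shift right,"T"'] & V
\end{tikzcd}
\end{equation}
\begin{equation}\label{Dg:W2}
\begin{tikzcd}
 & V \arrow[r,"\iota"] & V^2 \\
V \arrow[r,"\iota"] & V^2 & V^3 \arrow[u,"\alpha"] \arrow[l,"\beta"'] \arrow[r,"\gamma"] & V^2 & V \arrow[l,"\tau"'] \arrow[r,"\pi"] & W
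\end{tikzcd}
\end{equation}
\begin{equation}\label{Dg:W3}
\begin{tikzcd}
W & V \arrow[l,"\pi"'] \arrow[r,"1"] \arrow[d,"1"'] & V \arrow[d,"T"] \\
 & V \arrow[r,"1"'] & V
\end{tikzcd}
\end{equation}

\begin{lem}\label{L:wild}
If $Q^N$ is the quiver underlying \eqref{Dg:W1}, \eqref{Dg:W2} or \eqref{Dg:W3}, then $B(Q,N)$ is wild.
\end{lem}
\begin{proof}
Given an $F\langle x,y\rangle$-module $W$, put $V=W^2$, $\pi(u,v)=u$ and $T(u,v)=(v,xu+yv)$. For $u,v,w\in V$, put
\begin{gather*}
\alpha(u,v,w)=(v,w),\qquad \beta(u,v,w)=(v,u),\qquad \gamma(u,v,w)=(u-w,v-w),\\
\iota(v)=(v,0),\qquad \tau(v)=(v,Tv).
\end{gather*}
The relevant diagram now defines a representation $E(W)$ of $Q^N$. It is reduced, as every sink receives a surjective map.

We claim that the functor $E$ is fully faithful. First, a morphism $E(W_1)\to E(W_2)$ acts by one and the same linear map $\phi$ on all copies of $V$. This is clear for \eqref{Dg:W1} and \eqref{Dg:W3}. In \eqref{Dg:W2}, its component at $V^3$ respects the subspaces
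\[\ker\alpha,\qquad \alpha^{-1}(\im\iota)\cap\beta^{-1}(\im\iota),\qquad \ker\beta,\qquad \ker\gamma.\]
These are the three summands and the diagonal, so this component is $\phi\oplus\phi\oplus\phi$ for some $\phi$. The assertion follows because $\alpha,\beta,\gamma$ are surjective and $\iota,\tau$ are injective.

In each case we then have $\phi T=T\phi$ and $\pi\phi=\psi\pi$, where $\psi$ is the component at $W$. Since $\pi$ and $\pi T$ are the two projections of $W^2$, we get $\phi=\psi\oplus\psi$. Now $\phi T=T\phi$ says that $\psi$ commutes with $x$ and $y$, which proves the claim.

By Lemma \ref{L:split}(ii), $\Gamma E$ preserves indecomposability and non-isomorphism. It is given by tensoring with the bimodule obtained from the same formulae with $W=F\langle x,y\rangle$, and this is free of finite rank.
\end{proof}

\subsection{Descent algebras of type $\A$}

For a composition $q$ of $n$, let $\Xi^q\in F\mathfrak{S}_n$ be the sum of the shortest representatives of the right cosets of the Young subgroup $\mathfrak{S}_q$. As in \cite{EL}, permutations are composed from left to right. The $2^{n-1}$ elements $\Xi^q$ form a basis of $\Des{n}$. For a matrix $A$ of non-negative integers, let $c(A)$ be the composition obtained by reading the non-zero entries row by row.

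\begin{thm}[{\cite[Proposition 1.1]{GR}}]\label{T:mult}
We have $\Xi^r\Xi^q=\sum_A\Xi^{c(A)}$, where $A$ runs through the matrices of non-negative integers with row sums $r$ and column sums $q$.
\end{thm}

\subsection{Quasisymmetric functions}

Let $X=(x_1,x_2,\ldots)$ and $Y=(y_1,y_2,\ldots)$ be commuting variables. For a composition $q=(q_1,\ldots,q_k)$, put
\[M_q=M_q(X)=\sum_{i_1<\cdots<i_k}x_{i_1}^{q_1}\cdots x_{i_k}^{q_k}.\]
The $M_q$ of degree $n$ form a basis of an $F$-space $\QS_n$, and the sum of these spaces is a graded subring of the integral domain $F[[X]]$. The same formula evaluates a quasisymmetric function at any totally ordered family of variables, and evaluation respects products. We write $f(XY)$ for the value of $f$ at the products $x_iy_j$, ordered lexicographically by $(i,j)$.

We identify $\QS_n$ with the dual of $\Des{n}$ by $\langle M_r,\Xi^q\rangle=\delta_{r,q}$.

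\begin{lem}[Gessel \cite{Ges}]\label{L:dual}
For $f\in\QS_n$ we can write $f(XY)=\sum_i g_i(X)h_i(Y)$ with $g_i,h_i\in\QS_n$. For any such expression and all $\xi,\eta\in\Des{n}$,
\[\langle f,\xi\eta\rangle=\sum_i\langle g_i,\xi\rangle\langle h_i,\eta\rangle.\]
\end{lem}
\begin{proof}
The series $M_s(XY)$ is the sum of $\prod_{i,j}(x_iy_j)^{A_{ij}}$ over the finitely supported matrices $A$ with $c(A)=s$. On deleting zero rows and columns, Theorem \ref{T:mult} gives
\[f(XY)=\sum_{r,q}\langle f,\Xi^r\Xi^q\rangle M_r(X)M_q(Y)\]
for $f=M_s$, and hence for all $f$. Now compare the coefficients of $M_r(X)M_q(Y)$.
\end{proof}

\begin{cor}[\cite{BGR}, \cite{EL}]\label{C:BGR}
The algebra $\Des{n}$ is a quotient of $\Des{n+1}$.
\end{cor}
\begin{proof}
Multiplication by $M_1$ is an injective map $\QS_n\to\QS_{n+1}$, so its transpose $\Delta$ is surjective. Since $M_1(XY)=M_1(X)M_1(Y)$, in the notation of Lemma \ref{L:dual} we have, for $\xi,\eta\in\Des{n+1}$,
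\[\langle f,\Delta(\xi\eta)\rangle=\sum_i\langle M_1g_i,\xi\rangle\langle M_1h_i,\eta\rangle=\langle f,\Delta(\xi)\Delta(\eta)\rangle.\qedhere\]
\end{proof}

\section{Monomial quotients of the descent algebras}\label{S:label}

Let $P_a=\sum_ix_i^a$, and put $P_\lambda=P_{\lambda_1}P_{\lambda_2}\cdots$ for a partition $\lambda$, which may be empty. We write partitions without commas, so that $P_{321}=P_3P_2P_1$. A partition is \emph{$p$-regular} if each part occurs fewer than $p$ times.

When $p<\infty$, we have $P_a^p=P_{ap}$ over $F$. In this case, let $H_a\in\QS_{ap}$ be the reduction modulo $p$ of the integral series $(P_a^p-P_{ap})/p$, which is familiar from Witt vectors. Then
\begin{align}
P_\lambda(XY)&=P_\lambda(X)P_\lambda(Y),\label{Eq:P}\\
M_{a,b}(XY)&=P_{a+b}(X)M_{a,b}(Y)+M_{a,b}(X)(P_aP_b)(Y),\label{Eq:M}\\
H_a(XY)&=P_{ap}(X)H_a(Y)+H_a(X)P_{ap}(Y).\label{Eq:H}
\end{align}
The first identity is clear. For the second, divide the pairs $(i,j)<(i',j')$ into those with $i=i'$ and those with $i<i'$. For the third, \eqref{Eq:P} gives $H_a(XY)=P_{ap}(X)H_a(Y)+H_a(X)P_a(Y)^p$ over $\Z$, and we reduce this modulo $p$.

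\begin{defn}\label{D:label}
Let $B$ be a monomial algebra whose vertices are distinct $p$-regular partitions of $n$. A \emph{labelling} of $B$ assigns to each path $w$ of $B$ a function $f_w\in\QS_n$, subject to the following conditions.
\begin{enumerate}
\item[(a)] The label of $e_\lambda$ is $P_\lambda$.
\item[(b)] For $\lambda\neq\mu$ there is at most one arrow $\lambda\to\mu$. Its label has the form $P_\nu M_{a,b}$, where $a\neq b$, $P_\nu P_aP_b=P_\lambda$ and $P_\nu P_{a+b}=P_\mu$.
\item[(c)] Loops occur only if $p<\infty$. The label of a loop at $\lambda$ has the form $P_\nu H_a$, where $P_\nu P_{ap}=P_\lambda$. Different loops at $\lambda$ have different values of $a$.
\item[(d)] Every path $w$ of $B$ of length at least two satisfies
\begin{equation}\label{Eq:path}
f_w(XY)=\sum_{w=uv}f_u(X)f_v(Y),
\end{equation}
where the paths $u$ and $v$ may have length zero.
\end{enumerate}
\end{defn}

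By \eqref{Eq:P}--\eqref{Eq:H}, equation \eqref{Eq:path} then also holds for the paths of length zero and one.

\begin{thm}\label{T:quotient}
If $B$ has a labelling, then $B$ is a quotient of $\Des{n}$. If moreover $\dim B=2^{n-1}$, then $B\cong\Des{n}$.
\end{thm}
\begin{proof}
Define a linear map
\[\rho:\Des{n}\to B,\qquad \rho(\xi)=\sum_w\langle f_w,\xi\rangle\, w,\]
where $w$ runs through the paths of $B$. It is multiplicative by \eqref{Eq:path} and Lemma \ref{L:dual}. It remains to prove that $\rho$ is surjective, which also forces $\rho(1)=1$. Let $J$ be the ideal of $B$ generated by the arrows.

\emph{Vertices.} For partitions $\lambda$ and $\mu$, the coefficient of $M_\mu$ in $P_\lambda$ is zero unless $\mu=\lambda$ or $\mu$ has fewer parts than $\lambda$. For $\mu=\lambda$, it is the product of the factorials of the multiplicities of the parts of $\lambda$. Hence the $P_\lambda$ with $\lambda$ $p$-regular are linearly independent. So for each vertex $\lambda$ there is $\xi_\lambda\in\Des{n}$ with $\rho(\xi_\lambda)\equiv e_\lambda\pmod J$.

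\emph{Arrows.} Let $S$ be the span of the vertex labels, and fix vertices $\lambda,\mu$. We claim that the labels of the arrows $\lambda\to\mu$ are linearly independent modulo $S$. If $\lambda\neq\mu$, this holds because $P_\nu M_{a,b}$ is not symmetric for $a\neq b$. For loops, replace $X$ by $(z,\ldots,z,x_1,x_2,\ldots)$, with $p$ copies of a new variable $z$. Over $\Z$ this replaces $P_a$ by $P_a+pz^a$, and $(P_a+pz^a)^p\equiv P_a^p\pmod{p^2}$. Over $F$, the substitution therefore fixes every element of $S$ and adds $-z^{ap}P_\nu$ to $P_\nu H_a$. Different loops at $\lambda$ give different powers of $z$, and the claim follows.

Given an arrow $\alpha:\lambda\to\mu$, we can thus choose $\xi\in\Des{n}$ which pairs to $1$ with $f_\alpha$, and to $0$ with $S$ and with the labels of the other arrows $\lambda\to\mu$. Then $\rho(\xi)\in J$ and
\[\rho(\xi_\mu\xi\xi_\lambda)\equiv e_\mu\rho(\xi)e_\lambda\equiv\alpha\pmod{J^2}.\]

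Taking products, we see that every path of length $k\geq0$ lies in $\im\rho+J^{k+1}$. As $J$ is nilpotent, $\rho$ is surjective.
\end{proof}

\section{Labels for longer paths}\label{S:paths}

We need to meet condition (d) in two situations. The first is a chain
\begin{equation}\label{Dg:chain}
(a,b^k)\longrightarrow(a+b,b^{k-1})\longrightarrow\cdots\longrightarrow(a+kb),
\end{equation}
where parts are to be put in decreasing order. Number its vertices $0,\ldots,k$. The function $f_{j,i}$ below serves as the label of the path from $i$ to $j$.

\begin{lem}\label{L:chain}
Let $a,b\geq1$ and $0\leq k<p$. Put $t_r=\sum_{s>r}x_s^b$ and
\[f_{j,i}=\frac{P_b^{k-j}}{(j-i)!}\sum_r x_r^{a+ib}\,t_r^{j-i}\qquad(0\leq i\leq j\leq k).\]
Then $f_{j,i}\in\QS_{a+kb}$, $f_{i,i}=P_{a+ib}P_b^{k-i}$, $f_{i+1,i}=P_b^{k-i-1}M_{a+ib,b}$, and
\[f_{j,i}(XY)=\sum_{m=i}^jf_{j,m}(X)f_{m,i}(Y).\]
\end{lem}
\begin{proof}
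The series $t_r^{j-i}$ is the value of $P_b^{j-i}$ at $(x_{r+1},x_{r+2},\ldots)$, and $\sum_rx_r^dM_q(x_{r+1},\ldots)=M_{d,q_1,q_2,\ldots}$ for $d\geq1$. So $f_{j,i}$ is quasisymmetric, and its defining formula holds for any ordered family of variables. The values for $j=i$ and $j=i+1$ are immediate.

In $XY$, the sum of the $b$th powers of the terms after $x_ry_s$ is $t_r(X)P_b(Y)+x_r^bt_s(Y)$. By the binomial theorem,
\[f_{j,i}(XY)=P_b(X)^{k-j}P_b(Y)^{k-j}\sum_{m=i}^j\sum_{r,s}(x_ry_s)^{a+ib}\,
\frac{\bigl(t_r(X)P_b(Y)\bigr)^{j-m}}{(j-m)!}\,\frac{\bigl(x_r^bt_s(Y)\bigr)^{m-i}}{(m-i)!}.\]
The contribution of the index $m$ is $f_{j,m}(X)f_{m,i}(Y)$.
\end{proof}

The second situation concerns the paths $321\to42\to6$ and $321\to51\to6$.

\begin{lem}\label{L:square}
Let $p\neq2$ and $\{a,b\}=\{1,2\}$. Then $f=M_{3,a,b}-\frac12P_3M_{a,b}$ satisfies
\[f(XY)=P_6(X)f(Y)+M_{3+a,b}(X)(P_bM_{3,a})(Y)+f(X)P_{321}(Y).\]
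\end{lem}
\begin{proof}
Put $g=P_3M_{a,b}$. Sorting the terms according to which of the three $x$-indices coincide, we obtain
\begin{align*}
M_{3,a,b}(XY)={}&P_6(X)M_{3,a,b}(Y)+M_{3+a,b}(X)(P_bM_{3,a})(Y)\\
&+M_{3,3}(X)g(Y)+M_{3,a,b}(X)P_{321}(Y).
\end{align*}
By \eqref{Eq:P}, \eqref{Eq:M} and $P_3^2=P_6+2M_{3,3}$, we also have
\[g(XY)=(P_6+2M_{3,3})(X)\,g(Y)+g(X)P_{321}(Y).\]
Subtract half of the second equation from the first.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

For each $p$ we treat the last degree of finite type and the first wild degree. Vertices always carry the labels $P_\lambda$. Conditions (b) and (c) of Definition \ref{D:label} can be read off from the labels given, and (d) is vacuous except where we refer to Section \ref{S:paths}.

\begin{lem}\label{L:p2}
If $p=2$, then $\Des{3}$ has finite type and $\Des{4}$ is wild.
\end{lem}
\begin{proof}
For $n=3$, let $Q$ consist of an arrow $21\to3$ labelled $M_{2,1}$ and a loop at $21$ labelled $P_1H_1$, and let $N=\{21\}$. Then $B(Q,N)$ has dimension $4$, so it is isomorphic to $\Des{3}$ by Theorem \ref{T:quotient}. The quiver $Q^N$ is $21'\leftarrow21\to3$, of type $\A_3$, and Corollary \ref{C:finite} applies.

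For $n=4$, let $Q$ consist of an arrow $4\to31$ labelled $P_1M_{2,1}$ and two loops at $4$ labelled $P_2H_1$ and $H_2$. These labels are allowed since $P_1^2P_2=P_2^2=P_4$. With $N=\{4\}$, the quiver $Q^N$ is $31\leftarrow4\rightrightarrows4'$, as in \eqref{Dg:W1}. By Theorem \ref{T:quotient} and Lemma \ref{L:wild}, $B(Q,N)$ is a wild quotient of $\Des{4}$.
\end{proof}

\begin{lem}\label{L:p3}
If $p=3$, then $\Des{4}$ has finite type and $\Des{5}$ is wild.
\end{lem}
\begin{proof}
For $n=4$, let $Q$ consist of the chain $21^2\xrightarrow{\alpha}31\xrightarrow{\beta}4$, a loop $\varepsilon$ at $31$ and an isolated vertex $2^2$. Let $B=FQ/(\varepsilon\alpha,\varepsilon^2,\beta\varepsilon)$. Label the chain by Lemma \ref{L:chain} with $(a,b,k)=(2,1,2)$, and the loop by $P_1H_1$. The paths of $B$ are the four vertices, the three arrows and $\beta\alpha$. Hence $B\cong\Des{4}$ by Theorem \ref{T:quotient}.

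Let $L$ be a $B$-module. Choose subspaces $U$ and $Z$ with $L_{21^2}=U\oplus\ker(\beta\alpha)$ and $L_4=\beta\alpha U\oplus Z$. Then $L_{31}=\alpha U\oplus\beta^{-1}(Z)$, so
\[L=\bigl(U\oplus\alpha U\oplus\beta\alpha U\bigr)\oplus\bigl(\ker(\beta\alpha)\oplus\beta^{-1}(Z)\oplus Z\oplus L_{2^2}\bigr).\]
Both summands are submodules, because $\varepsilon\alpha=0=\beta\varepsilon$. The first is a direct sum of copies of $Be_{21^2}$, and the second is annihilated by $\beta\alpha$. Thus every indecomposable module other than $Be_{21^2}$ is a module for $B/(\beta\alpha)=B(Q,N)$, where $N=\{31\}$. The quiver $Q^N$ consists of $21^2\to31'\leftarrow31\to4$ and an isolated vertex, so $B$ has finite type by Corollary \ref{C:finite}.

For $n=5$, let $N=\{32,31^2,41\}$, and let $Q$ be the quiver on the five $3$-regular partitions of $5$ for which $Q^N$, with the labels of its arrows, is
\[\begin{tikzcd}[column sep=3.2em]
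 & 2^21 \arrow[r,"{P_2M_{1,2}}"] & (32)' \\
41 \arrow[r,"{M_{4,1}}"] & 5 & 32 \arrow[u,"{P_2H_1}"'] \arrow[l,"{M_{3,2}}"'] \arrow[r,"{P_1^2M_{2,1}}"] & (31^2)' & 31^2 \arrow[l,"{P_1^2H_1}"'] \arrow[r,"{P_1M_{3,1}}"] & (41)'.
\end{tikzcd}\]
The label of the arrow $32\to31^2$ is allowed since $P_1^3P_2=P_3P_2$. This is the quiver of \eqref{Dg:W2}. By Theorem \ref{T:quotient} and Lemma \ref{L:wild}, $B(Q,N)$ is a wild quotient of $\Des{5}$.
\end{proof}

\begin{lem}\label{L:p5}
If $5\leq p\leq\infty$, then $\Des{5}$ has finite type and $\Des{6}$ is wild.
\end{lem}
\begin{proof}
For $n=5$, begin with the quiver
\[21^3\longrightarrow31^2\longrightarrow41\longrightarrow5\longleftarrow32\longleftarrow2^21.\]
It is the union of the chains \eqref{Dg:chain} with $(a,b,k)=(2,1,3)$ and $(1,2,2)$, and Lemma \ref{L:chain} labels its $10+6-1=15$ paths. If $p>5$, form $Q$ by adding the isolated vertex $1^5$, and let $N=\varnothing$. If $p=5$, form $Q$ by adding a loop at $5$ labelled $H_1$, and let $N=\{5\}$. In both cases $B(Q,N)$ has dimension $16$, so it is isomorphic to $\Des{5}$ by Theorem \ref{T:quotient}. For $p>5$, the quiver $Q^N$ has type $\A_6\sqcup\A_1$. For $p=5$, it is a tree with arms of lengths $3,2,1$ at the vertex $5'$, and so has type $\mathbb{E}_7$. Corollary \ref{C:finite} applies in either case.

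For $n=6$, let $N=\varnothing$ and let $Q$ be the quiver
\[\begin{tikzcd}[column sep=4em]
3^2 & 321 \arrow[l,"{P_3M_{1,2}}"'] \arrow[r,"{P_2M_{3,1}}"] \arrow[d,"{P_1M_{3,2}}"'] & 42 \arrow[d,"{M_{4,2}}"] \\
 & 51 \arrow[r,"{M_{5,1}}"'] & 6.
\end{tikzcd}\]
Lemma \ref{L:square} labels its two paths of length two. This is the quiver of \eqref{Dg:W3}. By Theorem \ref{T:quotient} and Lemma \ref{L:wild}, $FQ$ is a wild quotient of $\Des{6}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Corollary \ref{C:BGR}, finite type passes from $\Des{n}$ to all smaller degrees, and wildness to all larger degrees. The theorem therefore follows from Lemmas \ref{L:p2}, \ref{L:p3} and \ref{L:p5}.
\end{proof}

\begin{rem}
Let $p<\infty$, let $\lambda$ be a $p$-regular partition of $n$ with a part $ap$, and let $\nu$ consist of its other parts. Apply Theorem \ref{T:quotient} to $F[\varepsilon]/(\varepsilon^2)$, with vertex $\lambda$ and loop labelled $P_\nu H_a$. It shows that the simple $\Des{n}$-module with character $P_\lambda$ has a non-split self-extension. This is one implication in part (i) of the conjecture on Ext quivers at the end of \cite{EL}.
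\end{rem}

\end{document}
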